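\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\dual}{{}^{*}\!}
\newcommand{\pont}{{}^{*}\!R\,R}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{High-Frequency Instability and Linear Ill-Posedness\\ of Dynamical Chern-Simons Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study high-frequency perturbations of dynamical Chern-Simons gravity with no symmetry assumptions and no expansion in the coupling $\xi$. If the background scalar is constant, the speeds measured by an observer are all real and finite precisely when the magnetic part of the Weyl tensor obeys $2\xi B_{ab}B^{ab}<1$. If the scalar varies, generic backgrounds are unstable for every $\xi>0$: along null rays on which the phase of the Weyl scalar $\Psi_0$ changes, waves grow at a rate proportional to the cube root of their frequency. We construct these waves to all orders and deduce that the linearized initial value problem is ill-posed in every gauge, even if any finite loss of derivatives is allowed. The result applies to exact solutions that are locally arbitrarily close to Minkowski spacetime, and to the exterior of spinning black holes close to Kerr. For slow rotation, the limiting growth rate is independent of both the spin and the coupling.
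\end{abstract}

\maketitle

{\emph{Introduction}}.
Gravitational wave observations can test general relativity against its alternatives in strong, dynamical fields, provided that the equations of those alternatives can be evolved. Dynamical Chern-Simons (CS) gravity~\cite{JP,AY}, which couples a scalar to the Pontryagin invariant, is the standard parity-violating example. The Schwarzschild metric solves this theory with a constant scalar, whereas spinning black holes carry scalar hair~\cite{YP,DHR}. Wherever the scalar has a gradient, the field equations contain third derivatives of the metric.

Garfinkle, Pretorius and Yunes~\cite{GPY} approached the well-posedness of these equations through their stability at high frequency. For backgrounds with no scalar field they derived a quartic dispersion relation, and found real frequencies in several cases, including Schwarzschild. They left the case of a general Weyl tensor open. Kimura later proved mode stability of Schwarzschild at all couplings~\cite{Kimura}.

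Less is known when the scalar varies. An expansion in the coupling found no growing waves far from spinning black holes~\cite{AYY}, but the unexpanded theory has ghosts~\cite{MS,DFK}. Delsate, Hilditch and Witek~\cite{DHW} showed that it fails the definitions of hyperbolicity that rely on a first-order reduction, and identified terms that may make it ill-posed. A broad class of purely metric higher-derivative theories is only weakly hyperbolic~\cite{TAB}. Results of this kind leave room for well-posedness in norms with additional derivatives, which some such theories do enjoy~\cite{FHK}.

The work closest to ours is that of Kobayashi~\cite{Kob}, who extended the geometric optics of~\cite{GPY} to a varying scalar. He showed that the Weyl scalar $\Psi_0$ controls scalar-tensor mixing, that its phase rotates the eigenpolarizations, and that the mixing causes an instability once one helicity becomes a ghost. Along a fixed ray, however, the growth rate given by his dispersion relation has a finite limit at infinite frequency. A bounded rate is compatible with well-posedness.

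In this paper we first give a necessary and sufficient stability criterion for the whole class of backgrounds of~\cite{GPY}. We then take the high-frequency limit with a varying scalar. In this limit the rotation of $\Psi_0$ enters the dispersion relation at leading order and makes the growth rate unbounded, which lets us prove that the linearized theory is ill-posed.

We use the signature $(-,+,+,+)$ and units with $G=c=1$. Backgrounds are smooth solutions with no other matter and no scalar potential. Symbols without a $\delta$ refer to the background, apart from $h_{ab}=\delta g_{ab}$ and the wave amplitudes.

{\emph{Basics of CS Gravity}}.
Let $\alpha$, $\beta$ and $\kappa$ be the constants of~\cite{GPY}. If we absorb $\alpha/\kappa$ into the scalar $\vartheta$, only $\xi=\alpha^2/(\beta\kappa)$ remains, and we take $\xi>0$. With $v_a=\nabla_a\vartheta$, the field equations are
\begin{align}
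\E^{ab}&\equiv G^{ab}+C^{ab}-\frac{1}{2\xi}\Big(v^av^b-\frac12 g^{ab}v^2\Big)=0,\\
\E&\equiv-\xi^{-1}\square\vartheta-\tfrac14\,\pont=0,
\end{align}
where $\dual R^{abcd}=\frac12\epsilon^{cdef}R^{ab}{}_{ef}$, $\pont=\dual R^{abcd}R_{bacd}$, and
\be
C^{ab}=v_c\,\epsilon^{cde(a}\nabla_eR^{b)}{}_d+(\nabla_cv_d)\,\dual R^{d(ab)c}.
\ee
Diffeomorphism invariance gives the identity
\be
\nabla_a\E^{ab}=\tfrac12v^b\E. \label{noether}
\ee
The Pontryagin invariant depends only on the Weyl tensor $C_{abcd}$, so the CS term in the action is conformally invariant. Hence $C^{ab}$ is traceless, and a conformal transformation merely rescales it.

Up to terms with at most one derivative of the perturbation, the linearized equations are
\begin{align}
\delta\E^{ab}\simeq{}&\delta G^{ab}+v_c\,\epsilon^{cde(a}\nabla_e\delta R^{b)}{}_d\nonumber\\
&+(\nabla_cv_d)\,\delta\dual R^{d(ab)c}-\dual C^{acbd}\nabla_c\nabla_d\delta\vartheta,\label{lin1}\\
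\delta\E\simeq{}&-\xi^{-1}\square\delta\vartheta-\dual C^{acbd}\nabla_c\nabla_dh_{ab}.\label{lin2}
\end{align}
The Ricci part of $\dual R^{d(ab)c}$ drops out of the last term of Eq.~\eqref{lin1} by symmetry. Under $\nabla_a\to iK_a$, both mixing terms are given by
\be
S_{ab}(K)=\dual C_{acbd}K^cK^d,
\ee
which is symmetric, traceless and orthogonal to $K^a$. For null $K^a$ one has $S_{ab}S^{ab}=2|\Psi_0|^2$, where $\Psi_0=C_{abcd}K^am^bK^cm^d$ in a null tetrad containing $K^a$. This vanishes only on the principal null directions.

{\emph{Linear Stability Analysis with a Constant Scalar}}.
If $v_a\equiv0$, the background is a vacuum metric with $\pont=0$. A wave with $K^2\neq0$ has $h_{ab}=-2S_{ab}\delta\vartheta/K^2$ up to gauge, and Eq.~\eqref{lin2} gives the dispersion relation of~\cite{GPY},
\be
P(K)\equiv(K^2)^2-2\xi S_{ab}S^{ab}=0.
\ee
Let $u^a$ be the four-velocity of an observer and $n^a$ a unit vector orthogonal to it. The phase speeds are the roots of $P(zu+n)=\sum_{j=0}^4p_jz^j$. As in~\cite{GPY}, stability means that they are real.

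In the observer's frame, with $B_{ab}=S_{ab}(u)$, we have
\begin{align}
S_{00}&=B_{ij}n^in^j,\qquad S_{0i}=-zB_{ij}n^j+X_i,\nonumber\\
S_{ij}&=z^2B_{ij}+zX_{ij}-\epsilon_{ikm}\epsilon_{jlp}n^kn^lB^{mp}.
\end{align}
Here $X_i$ and $X_{ij}$ are built from the electric part of the Weyl tensor and do not depend on $z$. Write $B^2=B_{ij}B^{ij}$, and let $B_\perp$ be the projection of $B_{ij}$ orthogonal to $n^i$. The coefficient of $z^0$ in $S_{ab}S^{ab}$ is $S_{00}^2+B_\perp^2-2X_iX^i\le B^2$. The coefficient of $z^2$ is
\[
X_{ij}X^{ij}-2|Bn|^2-2\epsilon_{ikm}\epsilon_{jlp}n^kn^lB^{ij}B^{mp}.
\]
Its last two terms average over $n^i$ to $-\frac23B^2$ and $\frac23B^2$. Denoting this average by angle brackets, we obtain
\be
p_4=1-2\xi B^2,\qquad p_0\ge p_4,\qquad\langle p_2\rangle\le-2. \label{coeffs}
\ee

Suppose first that $p_4>0$. Then $P$ is positive at $z=0$ and at large $|z|$, and is nonpositive at $z=\pm1$. All four roots are therefore real.

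Suppose next that $p_4<0$, and assume for contradiction that the roots are real for every $n^a$. Let $\Lambda$ be the component of $\{P\ne0\}$ containing $u^a$. G{\aa}rding's theorem~\cite{Garding} states that $\Lambda$ is then convex, and that $P(zu'+K)$ has only real roots for every $u'\in\Lambda$ and real $K$.

Choose $n^a$ so that $u^a\pm n^a$ are not principal. At least one of these null vectors lies in $\Lambda$. Otherwise $P$, being negative at $z=\pm1$ and at large $|z|$, would have two roots above $1$ and two below $-1$. Their product would exceed $1$, giving $p_0<p_4$. The future null cone with its principal directions removed is connected, and $P<0$ on it, so all of it lies in $\Lambda$. By convexity, $\Lambda$ contains every four-velocity.

Thus $p_4<0$, and the roots are real, for every observer. The second derivative of $P$ in $z$ then also has real roots, so $3p_3^2\ge8p_4p_2$. Now $p_3$ is the derivative of $p_4$ in the direction $n^a$ on the hyperboloid of four-velocities. Averaging over $n^a$ and using Eq.~\eqref{coeffs} gives $|\nabla p_4|^2\ge16|p_4|$, or $|\nabla\sqrt{-p_4}|\ge2$. The hyperboloid is complete, so steepest descent would bring the positive function $\sqrt{-p_4}$ to zero in a finite distance. This is a contradiction.

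When $p_4=0$ a root escapes to infinity. We conclude that the speeds are real and finite in all directions if and only if
\be
2\xi\,B_{ab}B^{ab}<1. \label{criterion}
\ee

This criterion holds for every Petrov type. Static observers have $B_{ab}=0$, so all static vacuum spacetimes pass it at any coupling. It can also fail for every observer. In Petrov's homogeneous vacuum solution~\cite{Exact}, with curvature radius $L$, the eigenvalues of $E_{ij}+iB_{ij}$ are the cube roots of $L^{-6}$, up to sign. Their squares sum to zero, so $\pont=0$. Schur's inequality bounds $B^2$ below by the sum of their squared imaginary parts, which is $3/(2L^4)$. This solution is therefore unstable when $3\xi>L^4$.

{\emph{Linear Stability Analysis with a Varying Scalar}}.
Let $k_a=\nabla_a\phi$ be null and future directed near a point $x_0$. Any future null vector at $x_0$ can be extended in this way. Write $D=k^a\nabla_a$ and $S_{ab}=S_{ab}(k)$, and define
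\begin{align}
w&=k^av_a, & s&=(S_{ab}S^{ab})^{1/2},\nonumber\\
\sigma&=S_{ab}v^av^b, & N&=1-3\xi\sigma^2/w^4.
\end{align}
With the null tetrad parallel transported along the rays, define also
\be
Z=\mathrm{Im}(\bar\Psi_0D\Psi_0)=|\Psi_0|^2D\arg\Psi_0 .
\ee
Our only assumption on the background is that, at $x_0$,
\be
w\ne0,\qquad N\ne0,\qquad Z\ne0. \label{hyp}
\ee

The vectors $k^a$ and $v^a$ span a timelike plane, whose orthogonal complement we call the screen. The tensor $J^{ad}=w^{-1}\epsilon^{cdea}v_ck_e$ is a unit area form on the screen. It acts on symmetric traceless screen tensors by $(JT)^{ab}=J^{ad}T_d{}^b$, with $J^2=-1$. Let $e_1$ be the screen projection of $S_{ab}/s$, and let $e_2=Je_1$. These polarizations are orthonormal, with $e_1\cdot S=s$ and $e_2\cdot S=0$. They rotate along the ray at the rate $\tau=e_2\cdot De_1$. Since the screen part of $S_{ab}$ is $\pm i(\bar\Psi_0m_am_b-\Psi_0\bar m_a\bar m_b)$, we have
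\be
s^2\tau=\pm2Z,
\ee
with an immaterial sign set by the orientation of the tetrad.

At a multiple characteristic the phase may contain fractional powers of the frequency~\cite{FS,IP}. We write $\omega=\mu^3$ and seek solutions of the form
\begin{align}
\delta\vartheta={}&e^{i\mu^3\phi+i\mu\chi}\,\Phi,\nonumber\\
h_{ab}={}&e^{i\mu^3\phi+i\mu\chi}\big[\psi g_{ab}+\mu^{-1}T_2e_{2ab}\nonumber\\
&+\mu^{-2}(T_1e_{1ab}+\rho\,v_av_b)+2\mu^{-3}v_{(a}V_{b)}\big]. \label{ansatz}
\end{align}
Here $V_a$ lies in the screen, $\chi$ is complex, and the seven amplitudes are power series in $1/\mu$. The six tensors in Eq.~\eqref{ansatz}, together with the four of the form $k_{(a}Y_{b)}$, span all symmetric tensors. We first impose $\delta\E=0$ and the contractions of $\delta\E^{ab}=0$ with those six tensors.

Conjugating an operator of order $n$ by $e^{i\omega\phi}$ gives $\sum_j\omega^{n-j}L_j$, where $L_j$ has order at most $j$ and $L_0$ is the principal symbol at $k_a$. Each remaining derivative costs at most one power of $\mu$. A third-order operator thus contributes at most $\mu^9$, or $\mu^7$ if its symbol vanishes at $k_a$. For a second-order operator these powers are $\mu^6$ and $\mu^4$. The terms omitted from Eqs.~\eqref{lin1} and~\eqref{lin2} contribute at most $\mu^3$.

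Three calculations fix the entries we need. First, the third-order symbol in Eq.~\eqref{lin1}, contracted with a symmetric $h'_{ab}$, is
\be
\tfrac i2\epsilon^{cdea}v_cK_e\big(K^2h'_{ab}h^b{}_d-h'_{ab}K^bh_{df}K^f\big). \label{third}
\ee
It vanishes for all $K_a$ if either tensor is $g_{ab}$ or $v_av_b$. At $K_a=k_a$ it is nonzero only between two tensors of the form $2v_{(a}V_{b)}$, where it is the nondegenerate form $-\frac i2w^3J^{ad}V'_aV_d$.

Second, by conformal invariance the C-tensor contributes no derivatives to the trace equation, and no derivatives of $\psi$ to any equation. These entries come from the Einstein tensor, whose symbol gives
\begin{align}
\delta G_{ab}[\psi g]&=(K_aK_b-K^2g_{ab})\psi,\nonumber\\
g^{ab}\delta G_{ab}[h]&=(K_aK_b-K^2g_{ab})h^{ab}. \label{conformal}
\end{align}

Third, let $h_{ab}=T_{ab}e^{i\omega\phi}$, with $T_{ab}$ a traceless screen tensor. Suppressing the exponential, the leading terms in $\omega$ are
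\begin{align}
\delta R_{ab}&=-i\omega\big[(D+\tfrac12\square\phi)T_{ab}-k_{(a}\nabla^cT_{b)c}\big],\nonumber\\
\delta R_{abcd}&=-2\omega^2k_{[a}T_{b][c}k_{d]}.
\end{align}
Insert these in Eq.~\eqref{lin1} and project on $e_1$ and $e_2$. The term $k_{(a}\nabla^cT_{b)c}$ drops out, because $J^{ad}$, $e_1$ and $e_2$ are orthogonal to $k^a$. The third-derivative term then gives $\omega^2wJ(D+\frac12\square\phi)T$. The term containing $\nabla_cv_d$ gives $\frac12\omega^2(Dw)JT$, since the screen part of $\epsilon^{cdea}Y_ck_e$ is $(k\cdot Y)J^{ad}$ for any $Y_c$. The Einstein tensor has no term of order $\omega^2$. This block of the equations is therefore
\be
\omega^2J\big[wD+\tfrac12\nabla_a(wk^a)\big]T, \label{TT}
\ee
with a remainder that counts as at most $\mu^5$. For $T=t_1e_1+t_2e_2$,
\be
JDT=-(Dt_2+\tau t_1)\,e_1+(Dt_1-\tau t_2)\,e_2. \label{JD}
\ee

\begin{table}[t]
\caption{\label{orders} Upper bounds on the power of $\mu$ in each entry of the linearized operator, from Eqs.~\eqref{third}--\eqref{JD} and $e_2\cdot S=0$. Adding the weight that Eq.~\eqref{ansatz} gives each amplitude yields the size of each term. Only the bold entries reach the order in the last column.}
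\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $\Phi$ & $\psi$ & $T_2$ & $T_1$ & $\rho$ & $V$ & order\\
weight & $0$ & $0$ & $-1$ & $-2$ & $-2$ & $-3$ & \\ \hline
$\delta\E$ & {\bf 4} & 3 & 4 & {\bf 6} & {\bf 6} & 6 & 4\\
$g_{ab}\delta\E^{ab}$ & 3 & {\bf 4} & 4 & 4 & {\bf 6} & 4 & 4\\
$v_av_b\delta\E^{ab}$ & {\bf 6} & {\bf 6} & 6 & 6 & 6 & 6 & 6\\
$e_{1ab}\delta\E^{ab}$ & {\bf 6} & 4 & {\bf 7} & 6 & 6 & 7 & 6\\
$e_{2ab}\delta\E^{ab}$ & 4 & 4 & {\bf 6} & {\bf 7} & 6 & 7 & 5\\
$v_aV'_b\delta\E^{ab}$ & {\bf 6} & 4 & {\bf 7} & 7 & 6 & {\bf 9} & 6
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{orders} collects the resulting powers. Let $\nu=D\chi$, so that $-\square$ becomes $2\mu^4\nu$ at leading order. The first five rows give
\begin{subequations}\label{system}
\begin{align}
2\nu\Phi/\xi+sT_1+\sigma\rho&=0,\label{sa}\\
-6\nu\psi+w^2\rho&=0,\label{sb}\\
\sigma\Phi+w^2\psi&=0,\label{sc}\\
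s\Phi-i\nu wT_2&=0,\label{sd}\\
i\nu T_1-\tau T_2&=0.\label{se}
\end{align}
\end{subequations}
The last row determines $V_a$, whose coefficient is invertible and independent of $\chi$. Equations~\eqref{sb} and~\eqref{sc} give $\rho=-6\nu\sigma\Phi/w^4$, while Eqs.~\eqref{sd} and~\eqref{se} give $T_1=-\tau s\Phi/(w\nu^2)$. Equation~\eqref{sa} then becomes the dispersion relation
\be
\nu^3=\frac{\xi s^2\tau}{2wN}=\pm\frac{\xi Z}{wN}. \label{cubic}
\ee
The right-hand side is real and nonzero, so one root has $\mathrm{Im}\,\nu=-\frac{\sqrt3}{2}|\nu|$. The corresponding wave grows, per unit affine parameter, at the rate
\be
\Gamma=\frac{\sqrt3}{2}\left|\frac{\xi Z}{wN}\right|^{1/3}\omega^{1/3}. \label{rate}
\ee

This is our main result, and we make four remarks on it. First, the phase speed differs from that of light by $O(\omega^{-2/3})$. These waves are luminal in the limit, so their characteristic speed does not reveal the instability.

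Second, the growth comes from a feedback loop. The scalar drives the polarization $e_2$, the rotation of the tidal field turns $e_2$ into $e_1$, and $e_1$ drives the scalar. The resulting cubic resembles that of a traveling-wave amplifier~\cite{Pierce}. If $\tau$ is neglected, only the subleading Einstein term closes the loop. This leads to the rate $\omega\xi^{1/2}|\Psi_0|(\omega^2w^2-1)^{-1/2}$ of~\cite{Kob}, which saturates.

Third, the conditions~\eqref{hyp} are generic. Suppose that $v^2\ne0$ at a point, and that $Z$ is nonzero there for some null direction. The functions $w$, $Z$ and $w^2\pm\sqrt{3\xi}\,\sigma$ are analytic on the sphere of null directions. If one of the last two vanished identically, we would have
\[
v_av_b\pm\sqrt{3\xi}\,\dual C_{acbd}v^cv^d=c\,g_{ab}
\]
for some $c$. The trace gives $v^2=4c$ and contraction with $v^b$ gives $v^2=c$, which is impossible. So Eq.~\eqref{hyp} holds for almost every null direction.

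Fourth, only special metrics have $Z\equiv0$ on an open set. Write $k^a=o^A\bar o^{A'}$, so that $\Psi_0$ is a quartic in $o^A$. The identity $\bar\Psi_0D\Psi_0=\Psi_0D\bar\Psi_0$ then holds with $o^A$ and $\bar o^{A'}$ treated as independent, so $\Psi_0$ divides $D\Psi_0$. Where the Weyl tensor is nonzero and of constant Petrov type, each linear factor $\pi_Ao^A$ of $\Psi_0$ must therefore divide $o^AD\pi_A$. Setting $o^A=\pi^A$ gives $\pi^A\pi^B\nabla_{BB'}\pi_A=0$. Thus \emph{every} principal null direction must be geodesic and shear-free.

{\emph{Ill-Posedness of the Initial Value Problem}}.
To draw a conclusion about well-posedness, we extend the growing wave to all orders, following the method of~\cite{Lax,FS,IP}. Let $t$ be any time function that vanishes at $x_0$, and label the rays by coordinates $y$ on $t=0$, centered on $x_0$. Let $U$ be a tube $|y|\le y_0$, $0\le t\le t_0$, small enough that Eq.~\eqref{hyp} holds throughout. With $\nu$ the growing root, solve
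\be
D\chi=\nu,\qquad\chi|_{t=0}=ib|y|^2.
\ee
This is an ordinary differential equation along real rays, so no analyticity is needed. The function $-\mathrm{Im}\,\chi$ is nonpositive at $t=0$ and increases along the rays. Its maximum $\gamma$ on $U$ is positive, and for large $b$ it is attained in $|y|<y_0/2$.

Divide each row of Table~\ref{orders} by its leading power of $\mu$. The system becomes a finite sum $\sum_{j\ge0}\mu^{-j}M_j(x,-i\mu^{-1}\partial)$ of $7\times7$ operators. By Eq.~\eqref{system} and the last row of the table, $\det M_0(x,p)$ is a nonzero function of $x$ times $(k\cdot p)^3-\nu^3$. This has a simple zero at $p=\nabla\chi$. Hence $M=M_0(x,\nabla\chi)$ has rank six, with smooth left and right null vectors $\mathsf l$ and $\mathsf r$. For amplitudes $\sum_j\mu^{-j}A_j$, the equations read
\be
MA_j+(-iM^c\partial_c+Q)A_{j-1}=F_j. \label{hierarchy}
\ee
Here $M^c=\partial M_0/\partial p_c$, $Q$ is a smooth matrix, and $F_j$ is a linear differential expression in $A_0,\dots,A_{j-2}$.

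By Jacobi's formula, $\mathsf lM^c\mathsf r$ is a nonzero multiple of $\partial\det M_0/\partial p_c$, and hence of $k^c$. Contracting Eq.~\eqref{hierarchy} with $\mathsf l$ thus gives a linear ordinary differential equation along each ray for the $\mathsf r$-component of $A_{j-1}$. Once this is solved, Eq.~\eqref{hierarchy} fixes $A_j$ up to a multiple of $\mathsf r$, and the recursion continues. We choose the initial values so that all $A_j$ vanish for $|y|>3y_0/4$, and $A_0\ne0$ for $|y|\le y_0/2$.

The four remaining field equations follow from Eq.~\eqref{noether}. Suppose the series for $\delta\E^{ab}$ had a first nonzero coefficient. Because $\delta\E$ vanishes to all orders, that coefficient would be orthogonal to $k_a$, and hence to every $k_{(a}Y_{b)}$. It is also orthogonal to the six tensors of Eq.~\eqref{ansatz}, so it must vanish.

Well-posedness requires continuous dependence on initial data and sources. Allowing a loss of derivatives, this means that there are constants $n$ and $c$ for which
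\be
\|h'\|_{C^2(U)}\le c\,\|(h,\delta\vartheta)\|_{n,0}+c\,\|(\delta\E^{ab},\delta\E)\|_{C^n(U)} \label{estimate}
\ee
for all perturbations that vanish near the sides of the tube. The norm $\|\cdot\|_{n,0}$ bounds all derivatives up to order $n$ at $t=0$, including time derivatives. We allow $h'=h+\mathcal L_Yg$ to be any gauge transform of $h$.

Fix $n$ and truncate our series at a sufficiently high order. The right-hand side of Eq.~\eqref{estimate} is then $O(\mu^{3n})+O(\mu^{-1}e^{\mu\gamma})$. The perturbed Weyl tensor $\delta C^a{}_{bcd}$ receives no contribution from $\psi$. It is dominated by $T_2$, which is nonzero by Eq.~\eqref{sd}, and reaches a size of order $\mu^5e^{\mu\gamma}$. A gauge transformation changes it by at most a constant times $\|\mathcal L_Yg\|_{C^1}$.\footnote{The Ricci identity expresses $\nabla\nabla Y$ linearly in terms of $Y$ and $\nabla\mathcal L_Yg$. Integration from $x_0$ bounds $\|Y\|_{C^2}$ by $\|\mathcal L_Yg\|_{C^1}$ and the values $(Y,\nabla Y)$ at $x_0$. Subtract a Killing field so that these values lie in a fixed complement of the Killing data. They are then bounded by $\|\mathcal L_Yg\|_{C^1}$ too, since otherwise a normalized sequence would have a subsequence converging in $C^1$ to a nonzero Killing field with data in that complement. Killing fields leave the Weyl tensor unchanged, so the claim follows.} Therefore
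\be
\|\delta C^a{}_{bcd}[h]\|_{C^0}\le c'\big(\|h'\|_{C^2}+\|h\|_{C^1}\big).
\ee
Since $\|h\|_{C^1}=O(\mu^3e^{\mu\gamma})$, the left-hand side of Eq.~\eqref{estimate} is at least of order $\mu^5e^{\mu\gamma}$ in every gauge. The estimate thus fails as $\mu\to\infty$, for every $n$ and however small $t_0$ is. The equations are real, so it also fails for real perturbations. The linearized initial value problem is ill-posed on any background that satisfies Eq.~\eqref{hyp} at one point, for one null direction.

{\emph{The Growth Rate on Plane Wave and Spinning Black Hole Backgrounds}}.
An exact example is the circularly polarized plane wave
\begin{gather}
ds^2=-2\,dx^+dx^-+H_{AB}x^Ax^B(dx^+)^2+dx^Adx^A,\nonumber\\
H=\eta\begin{pmatrix}\cos\Omega x^+&\sin\Omega x^+\\ \sin\Omega x^+&-\cos\Omega x^+\end{pmatrix}-\frac{q^2}{4\xi}\,I,
\end{gather}
with $\vartheta=qx^+$ and nonzero constants $\eta$, $\Omega$ and $q$. Here $v_a$ is null and covariantly constant, and $R_{ab}=v_av_b/(2\xi)$. The quantities $C^{ab}$, $\square\vartheta$ and $\pont$ all vanish, so the field equations hold. On the ray $x^A=0$ with $k=\partial_+$, we have $w=q$, $N=1$ and $|Z|=\eta^2|\Omega|$. Hence
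\be
\Gamma=\tfrac{\sqrt3}{2}\,\big|\xi\eta^2\Omega\,\omega/q\big|^{1/3}.
\ee
As $\eta,q\to0$ these solutions converge smoothly to Minkowski spacetime on compact sets. The stability of flat space therefore does not extend to nearby solutions.

Now consider the Kerr metric, with mass $m$ and spin parameter $a\ne0$. Its Weyl spinor is a constant times $(r-ia\cos\theta)^{-5}\kappa_{(AB}\kappa_{CD)}$, where $\kappa_{AB}$ is the Killing spinor, and $\kappa_{AB}o^Ao^B$ is conserved along null geodesics~\cite{WP}. It follows that
\be
|Z|=5|\Psi_0|^2\left|D\arctan\frac{a\cos\theta}{r}\right|. \label{kerr}
\ee
At every exterior point this is nonzero for almost all null directions. Moreover, $\pont\propto\mathrm{Im}(r-ia\cos\theta)^{-6}$ is nonzero on a dense open set.

Take any stationary, axisymmetric CS solution whose metric is sufficiently close to Kerr, in $C^3$, near an exterior point of that set. Both properties persist. Then $\square\vartheta\ne0$, so $v_a\ne0$ on a dense subset of the neighborhood. Off the axis, $v_a$ is orthogonal to the timelike plane of the Killing vectors, so it is spacelike. Our third remark now shows that the linearized problem is ill-posed outside the black hole. We do not prove that such black holes exist, but they have been constructed perturbatively and numerically~\cite{YP,DHR}.

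The rate is explicit at leading order in $a/m$ and $\zeta=\xi/m^4$. In our normalization the scalar of~\cite{YP} is
\be
\vartheta=\frac{5\xi a}{8m}\frac{F\cos\theta}{r^2},\qquad F=1+\frac{2m}{r}+\frac{18m^2}{5r^2}.
\ee
Consider a point where a ray has $Dr=0$ and $D\cos\theta\ne0$, and normalize $k^a$ so that $\omega$ is the frequency seen by a static observer. Then $|\Psi_0|=3m/r^3$ and $N=1$ at this order. Equations~\eqref{rate} and~\eqref{kerr} give
\be
\Gamma=\sqrt3\left(\frac{9m^3\omega}{Fr^5}\right)^{1/3}. \label{bh}
\ee

The spin and the coupling have canceled, because $\xi Z$ and $w$ are both proportional to $\xi a$. They determine instead the frequency at which Eq.~\eqref{bh} begins to apply. As a rough estimate, the Einstein term dropped from Eq.~\eqref{se} is small when $\Gamma\ll\omega|w\tau|$. Near the black hole this requires $\omega m\gg\zeta^{-3/2}|m/a|^3$. The high-frequency limit thus commutes with neither $a\to0$ nor $\xi\to0$, which explains why the instability is absent from~\cite{GPY,Kimura,AYY}.

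{\emph{Summary}}.
For a constant scalar, Eq.~\eqref{criterion} decides high-frequency stability on every background. For a varying scalar, the generic conditions~\eqref{hyp} produce waves whose growth rate increases as $\omega^{1/3}$. No choice of gauge or time function, and no finite loss of derivatives, then makes the linearized problem well-posed.

Our proof concerns the linearized equations. It does not decide the exceptional backgrounds with a varying scalar and $Z\equiv0$, which include the spherically symmetric ones. The growing waves have $\omega|w|\gg1$, so they lie beyond the range in which CS gravity is a valid effective theory, and they do not predict an astrophysical instability. They do show that the unmodified equations lose continuous dependence on the data even at arbitrarily weak coupling. Evolving spinning black holes therefore calls for a change in the short-wavelength dynamics, such as order reduction~\cite{Okounkova} or regularization~\cite{FHK,Areste}.

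\end{document}
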